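\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,tikz,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\indec}{indec}
\DeclareMathOperator{\nc}{nc}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
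\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\pts}{\mathbb{M}}
\newcommand{\Mbar}{\overline{\mathbb{M}}}
\newcommand{\tri}{\mathbb{T}}
\newcommand{\loc}{\mathbf{V}}
\newcommand{\Kdual}{\mathrm{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Completed infinity-gons via standard lifts]{Categorifying triangulations of completed infinity-gons via standard lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Çanakçı, Kalck and Pressland equipped Paquette--Yıldırım's category of arcs in a completed infinity-gon with an extriangulated structure whose weak cluster-tilting subcategories correspond bijectively to triangulations.
Their proof starts from the calculation of all morphism spaces in this category, which is a Verdier quotient of one of Igusa--Todorov's cluster categories.

We give a simpler proof, which does not need this calculation.
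We lift all arcs to Igusa--Todorov's category at once, without creating any crossings, and show that the quotient functor identifies the extension spaces on the two sides.
It also follows that the extriangulated category is \(2\)-Calabi--Yau in the functorial sense, as Çanakçı, Kalck and Pressland expected.
\end{abstract}
\maketitle

\section{Introduction}

Igusa and Todorov \cite{IT} constructed a triangulated category \(\cC_n\) from a disc \(\disc\) with a discrete set \(\pts_n\) of boundary marked points having \(n\) two-sided accumulation points.
Its indecomposable objects are arcs, and its extension spaces detect crossings.
Paquette and Yıldırım \cite{PY} showed that arcs ending at the accumulation points can be included as well: the arcs of the closure \(\Mbar_n\) index the indecomposable objects of a Verdier quotient \(\Cbar_n=\cC_{2n}/\cD\).
In this quotient, however, arcs which merely meet at an accumulation point can have extensions, and so many triangulations fail to be rigid.

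Çanakçı, Kalck and Pressland \cite{CKP} repaired this by keeping only the extensions \(X\to\Sigma Y\) which factor over \(\cD^\perp\).
These form an extriangulated structure \(\EE=\EE_{\cD^\perp}\) on \(\Cbar_n\).
The purpose of this note is to give a short proof of their main result.

\begin{introthm}[Theorem~\ref{t:cross}, Corollary~\ref{c:wct}]
\label{t:main}
For arcs \(\gamma\) and \(\delta\) of \((\disc,\Mbar_n)\), the space \(\EE(\gamma,\delta)\) is one-dimensional if the arcs cross, and zero if they do not.
The weak cluster-tilting subcategories \(\cT\) of \((\Cbar_n,\EE)\) correspond bijectively, via \(\cT\mapsto\indec\cT\), to the triangulations of \((\disc,\Mbar_n)\).
\end{introthm}

The proof in \cite[\S3]{CKP}, the only earlier one known to us, rests on Paquette--Yıldırım's description of the objects and morphisms of \(\Cbar_n\) \cite[Cor.~3.11, Prop.~3.14]{PY}, obtained through a sequence of lemmas on fractions.
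There are three configurations in which \(\Hom_{\Cbar_n}(\gamma,\Sigma\delta)\ne0\).
These are examined in turn, with the help of Igusa--Todorov's rule for composing morphisms \cite[Lem.~2.4.2]{IT}, and in two of them the extension is discarded.

In our approach the discarded extensions never appear.
The set \(\Mbar_n\) arises from \(\pts_{2n}\) by collapsing \(n\) intervals to points, and we fix one marked point in each of them.
This gives every arc a \emph{standard} lift to \(\cC_{2n}\), and arcs which do not cross have lifts which do not cross.
For formal reasons (Section~\ref{s:quot}), every element of \(\EE\) comes from a morphism of \(\cC_{2n}\), whichever lifts are used, so the vanishing statement is immediate.
When the arcs cross, we place \(\delta\) between two arcs from \(\cD^\perp\): one shows that the extension factors over \(\cD^\perp\), and the other that it survives in the quotient.

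The argument, given in Section~\ref{s:ct}, uses only general properties of Verdier quotients, together with the extension spaces and exchange triangles of \(\cC_{2n}\), all of which are also inputs to \cite{CKP}.
We need neither the composition rule, nor the morphism spaces of \(\Cbar_n\), nor the Krull--Schmidt property of \(\Cbar_n\).
Even the classification of indecomposable objects in \(\Cbar_n\) is recovered along the way.

Since our identification of extension spaces is induced by a functor, it also transports Serre duality.
In Section~\ref{s:cy} we use this to confirm the expectation expressed in \cite[Rem.~3.25]{CKP}.
Here \(\Kdual\) is the duality over the ground field \(\KK\).

\begin{introthm}[Theorem~\ref{t:cy}]
There is an isomorphism \(\EE(Y,X)\cong\Kdual\EE(X,Y)\), natural in \(X,Y\in\Cbar_n\).
\end{introthm}

We do not revisit the results on functorial finiteness and mutation which are built on Theorem~\ref{t:main} in \cite[\S\S4--5]{CKP}.

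\section{Extensions in Verdier quotients}
\label{s:quot}

Let \(\cC\) be a triangulated category, let \(\cD\) be a triangulated subcategory, and let \(\loc\colon\cC\to\Cbar=\cC/\cD\) be the quotient functor.
This is a triangle functor which is the identity on objects.
We recall its standard properties.

\begin{prop}[{\cite[Ch.~II, \S2]{Verdier}, see also \cite[\S2.1, Lem.~9.1.5]{Neeman}}]
\label{p:verdier}
\leavevmode
\begin{enumerate}
\item\label{v:perp} The map \(\loc\colon\Hom_\cC(X,Y)\to\Hom_{\Cbar}(X,Y)\) is bijective if \(\Hom_\cC(X,\cD)=0\) or \(\Hom_\cC(\cD,Y)=0\).
\item\label{v:ker} A morphism is annihilated by \(\loc\) if and only if it factors over an object of \(\cD\).
\item\label{v:frac} Every morphism of \(\Cbar\) has the form \(\loc u\circ(\loc s)^{-1}\).
\end{enumerate}
\end{prop}

From now on, \(\cD\) is thick and \(\cC\) is \(2\)-Calabi--Yau, meaning that it is \(\KK\)-linear and Hom-finite with Serre functor \(\Sigma^2\).
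Since \(\Sigma^2\cD=\cD\), the two perpendicular categories of \(\cD\) coincide:
\[\cD^\perp=\{X\in\cC:\Hom_\cC(\cD,X)=0\}=\{X\in\cC:\Hom_\cC(X,\cD)=0\}.\]
Thus Proposition~\ref{p:verdier}\ref{v:perp} applies whenever \(X\) or \(Y\) lies in the thick subcategory \(\cD^\perp\).
We write \((\cD^\perp)\) for the ideal of morphisms in \(\cC\) which factor over an object of \(\cD^\perp\).

\begin{defn}[{\cite[\S2]{CKP}}]
\label{d:E}
For \(X,Y\in\Cbar\), let \(\EE(X,Y)\leq\Hom_{\Cbar}(X,\Sigma Y)\) consist of the morphisms which factor, in \(\Cbar\), over an object of \(\cD^\perp\).
\end{defn}

\begin{rem}
We will only use that \(\EE\) is an additive bifunctor on \(\Cbar\), but we recall from \cite[\S2]{CKP} why it is an extriangulated structure in the sense of \cite{NP}.
Call \(f\) an inflation if it is the first map of a triangle whose third map is in \(\EE\).
By \cite[Prop.~3.16]{HLN}, it is enough that inflations are closed under composition.
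The essential image of \(\cD^\perp\) is a triangulated subcategory of \(\Cbar\) by Proposition~\ref{p:verdier}\ref{v:perp}.
By part \ref{v:ker}, the inflations are exactly the maps which become monomorphisms in the Verdier quotient by this subcategory, and these are closed under composition.
\end{rem}

\begin{lem}
\label{l:lift}
For all \(X,Y\in\cC\), the space \(\EE(X,Y)\) is the image of \((\cD^\perp)(X,\Sigma Y)\) under \(\loc\).
\end{lem}
\begin{proof}
If \(P\in\cD^\perp\), then any morphisms \(X\to P\) and \(P\to\Sigma Y\) in \(\Cbar\) lift to \(\cC\), by Proposition~\ref{p:verdier}\ref{v:perp}.
So \(\EE(X,Y)\) is contained in the image, and the other inclusion is clear.
\end{proof}

\section{Standard lifts and triangulations}
\label{s:ct}

We first fix our notation for the disc.
For points of \(\partial\disc\), a chain such as \(a<b\leq c<a^+\) records the order in which they are met during one anticlockwise turn starting and ending at \(a\).

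\begin{defn}
Let \(\pts\subseteq\partial\disc\).
An \emph{arc} of \((\disc,\pts)\) is an unordered pair \(ab\) of distinct points of \(\pts\) such that both open boundary segments between \(a\) and \(b\) meet \(\pts\).
Two arcs \emph{cross} if they can be written as \(ac\) and \(bd\) with \(a<b<c<d<a^+\); in particular, arcs with a common endpoint do not cross.
A \emph{triangulation} is a maximal set of pairwise non-crossing arcs.
\end{defn}

For \(n\geq1\), let \(\pts_n\subseteq\partial\disc\) be a discrete set with \(n\) accumulation points, each of them two-sided, and let \(\Mbar_n\) be its closure.
The accumulation points divide \(\pts_n\) into \(n\) \emph{intervals}, each ordered like \(\ZZ\), which we number anticlockwise.
The next theorem collects the facts we use about Igusa--Todorov's category; it is stated in this form in \cite[\S2]{PY}, with the opposite orientation.

\begin{thm}[{\cite[\S\S2.4--2.5]{IT}}]
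\label{t:IT}
There is a Krull--Schmidt \(2\)-Calabi--Yau triangulated category \(\cC_n\) whose indecomposable objects are the arcs of \((\disc,\pts_n)\), and in which \(\Sigma\) moves both endpoints of an arc one step anticlockwise.
The space \(\Hom_{\cC_n}(\gamma,\Sigma\delta)\) is one-dimensional if the arcs \(\gamma\) and \(\delta\) cross, and zero otherwise.
For \(a<b<c<d<a^+\) there is a triangle
\begin{equation}
\label{eq:exchange}
bd\longrightarrow bc\oplus da\longrightarrow ac\xrightarrow{\ h_{bd}\ }\Sigma(bd)
\end{equation}
with \(h_{bd}\ne0\), where a pair of adjacent points is read as the zero object.
\end{thm}

\begin{defn}[{\cite[\S3]{PY}}]
Call a point of \(\pts_{2n}\) \emph{even} or \emph{odd} according to the number of its interval.
The finite direct sums of arcs having both endpoints in a single even interval form a thick subcategory \(\cD\subseteq\cC_{2n}\), and \(\Cbar_n=\cC_{2n}/\cD\).
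\end{defn}

We equip \(\Cbar_n\) with the bifunctor \(\EE\) of Definition~\ref{d:E}.
An arc with two odd endpoints crosses no arc of \(\cD=\Sigma\cD\), and hence lies in \(\cD^\perp\).

Collapsing each even interval to a point turns \(\pts_{2n}\) into \(\Mbar_n\), with the even intervals becoming the accumulation points.
Each arc \(\gamma\notin\cD\) then becomes an arc \(\overline\gamma\) of \((\disc,\Mbar_n)\).
Our proof is organised around a section of this map.

\begin{defn}
Fix a base point in each even interval.
A point of \(\pts_{2n}\) is \emph{standard} if it is either odd or a base point, and an arc is \emph{standard} if both of its endpoints are.
\end{defn}

Collapsing is a bijection from the standard points to \(\Mbar_n\), which respects both cyclic order and adjacency.
So \(\gamma\mapsto\overline\gamma\) is a bijection from the standard arcs to the arcs of \((\disc,\Mbar_n)\), and \emph{two standard arcs cross if and only if their images do}.

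\begin{lem}
\label{l:standard}
Every arc \(\gamma\notin\cD\) is isomorphic in \(\Cbar_n\) to the standard arc with image \(\overline\gamma\).
Hence every object of \(\Cbar_n\) is isomorphic to a finite direct sum of standard arcs.
\end{lem}
\begin{proof}
Suppose \(\gamma=bd\), with \(b\) in an even interval \(I\), so that \(d\notin I\).
Let \(a\) and \(c\) be the predecessor and successor of \(b\).
Then \(bc=0\) and \(ac\in\cD\), so \eqref{eq:exchange} gives \(bd\cong ad\) in \(\Cbar_n\).
Finitely many such isomorphisms, or their inverses, move \(b\) to the base point of \(I\).
We then do the same for \(d\), if it is even.
The second claim follows because every object of \(\cC_{2n}\) is a finite direct sum of arcs, and those in \(\cD\) become zero.
\end{proof}

The next lemma is a special case of \cite[Lem.~2.4.2]{IT}, but it can be read off directly from the exchange triangle.

\begin{lem}
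\label{l:slide}
If \(a<b'\leq b<c<d'\leq d<a^+\) in \(\pts_{2n}\), then \(h_{b'd'}\colon ac\to\Sigma(b'd')\) factors over \(h_{bd}\colon ac\to\Sigma(bd)\).
\end{lem}
\begin{proof}
Neither \(b'\) nor \(d'\) lies in the open anticlockwise segment from \(b\) to \(c\), or in that from \(d\) to \(a\).
So \(b'd'\) crosses neither \(bc\) nor \(da\), and \(\Hom_{\cC_{2n}}(bc\oplus da,\Sigma(b'd'))=0\).
Now apply \(\Hom_{\cC_{2n}}(-,\Sigma(b'd'))\) to \eqref{eq:exchange}.
\end{proof}

We can now compute \(\EE\), recovering \cite[Thm.~3.23]{CKP}.

\begin{thm}
\label{t:cross}
If \(\gamma\) and \(\delta\) are standard arcs, then every morphism \(\gamma\to\Sigma\delta\) in \(\cC_{2n}\) lies in \((\cD^\perp)\), and \(\loc\) induces an isomorphism
\[\Hom_{\cC_{2n}}(\gamma,\Sigma\delta)\xrightarrow{\ \sim\ }\EE(\gamma,\delta).\]
Consequently, for arbitrary arcs \(\gamma,\delta\notin\cD\) we have
\[\dim\EE(\gamma,\delta)=\begin{cases}1,&\text{\(\overline\gamma\) and \(\overline\delta\) cross,}\\0,&\text{otherwise.}\end{cases}\]
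\end{thm}
\begin{proof}
The formula follows from the first statement by Lemma~\ref{l:standard} and Theorem~\ref{t:IT}, so let \(\gamma\) and \(\delta\) be standard.
If they do not cross, then \(\Hom_{\cC_{2n}}(\gamma,\Sigma\delta)=0\), and so \(\EE(\gamma,\delta)=0\) by Lemma~\ref{l:lift}.

Otherwise, write \(\gamma=ac\) and \(\delta=bd\) with \(a<b<c<d<a^+\).
Then \(h_{bd}\) spans \(\Hom_{\cC_{2n}}(\gamma,\Sigma\delta)\), so by Lemma~\ref{l:lift} it suffices to show that \(h_{bd}\in(\cD^\perp)\) and \(\loc h_{bd}\ne0\).
As in Figure~\ref{f:sandwich}, there are odd points \(b_1,b_2,d_1,d_2\) such that
\[a<b_1\leq b\leq b_2<c<d_1\leq d\leq d_2<a^+.\]
Indeed, if \(b\) is odd, take \(b_1=b_2=b\).
If \(b\) is even, then it is the only standard point of its interval, so this interval and its two limit points lie strictly between \(a\) and \(c\).
Odd points accumulate at both limit points, and we take \(b_1\) and \(b_2\) close to them.
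The same applies to \(d\).

By Lemma~\ref{l:slide}, the map \(h_{bd}\) factors over \(h_{b_2d_2}\), whose target is in \(\cD^\perp\), so \(h_{bd}\in(\cD^\perp)\).
By the same lemma, \(h_{b_1d_1}\) factors over \(h_{bd}\).
Since \(h_{b_1d_1}\) is non-zero and has its target in \(\cD^\perp\), Proposition~\ref{p:verdier}\ref{v:perp} gives \(\loc h_{b_1d_1}\ne0\), and hence \(\loc h_{bd}\ne0\).
\end{proof}

\begin{figure}
\begin{tikzpicture}[scale=2.1]
\draw[gray,very thick] (0,0) circle(1);
\draw[line width=2.4pt] (75:1) arc (75:105:1);
\draw[line width=2.4pt] (255:1) arc (255:285:1);
\draw (180:1) -- node[above,pos=0.2] {\(\gamma\)} (0:1);
\draw (270:1) -- node[right,pos=0.87] {\(\delta\)} (90:1);
\draw[dashed] (238:1) -- (58:1);
\draw[dashed] (302:1) -- (122:1);
\foreach \t in {75,105,255,285} {\draw[fill=white] (\t:1) circle(0.035);}
\foreach \t/\lab in {180/a,238/b_1,270/b,302/b_2,0/c,58/d_1,90/d,122/d_2}
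{\node at (\t:1.16) {\(\lab\)};}
\end{tikzpicture}
\caption{Crossing standard arcs, in the case that \(b\) and \(d\) are both even.
Their intervals are drawn in bold, and the two dashed arcs belong to \(\cD^\perp\).}
\label{f:sandwich}
\end{figure}

\begin{eg}
Let \(\gamma\) join two base points, so that \(\overline\gamma\) joins two accumulation points.
Then \(\gamma\cong\Sigma\gamma\) in \(\Cbar_n\) by Lemma~\ref{l:standard}.
The isomorphism \(\gamma\to\Sigma\gamma\) is obtained by inverting a morphism \(\Sigma\gamma\to\gamma\) of \(\cC_{2n}\).
It does not itself lift, because \(\gamma\) is rigid in \(\cC_{2n}\), and this is why it does not belong to \(\EE(\gamma,\gamma)\).
\end{eg}

From here on we identify each arc of \((\disc,\Mbar_n)\) with its standard lift.
Theorem~\ref{t:cross} lets us tell these objects apart by their crossings with a test arc, an idea also used in \cite[Lem.~3.7]{PY}.

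\begin{cor}[{cf.~\cite[Cor.~3.11]{PY}}]
\label{c:indec}
The arcs of \((\disc,\Mbar_n)\) are pairwise non-isomorphic in \(\Cbar_n\), and up to isomorphism they are precisely its indecomposable objects.
\end{cor}
\begin{proof}
By Lemma~\ref{l:standard}, it is enough to show that if \(\gamma\cong\beta_1\oplus\dots\oplus\beta_r\), for arcs \(\gamma\) and \(\beta_i\) and some \(r\geq0\), then \(r=1\) and \(\beta_1=\gamma\).
If \(\beta_i\ne\gamma\), choose an endpoint \(p\) of \(\gamma\) which is not an endpoint of \(\beta_i\), and a marked point \(q\) strictly on the other side of \(\beta_i\).
Then \(pq\) crosses \(\beta_i\) but not \(\gamma\), so \(\EE(pq,\gamma)=0\) has the non-zero summand \(\EE(pq,\beta_i)\), a contradiction.
Thus \(\beta_i=\gamma\) for all \(i\), and any arc \(\delta\) crossing \(\gamma\) gives \(r=\dim\EE(\delta,\gamma^{\oplus r})=\dim\EE(\delta,\gamma)=1\).
\end{proof}

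\begin{defn}
A full subcategory \(\cT\subseteq\Cbar_n\) is \emph{weak cluster-tilting} if
\[\{X:\EE(X,\cT)=0\}=\cT=\{X:\EE(\cT,X)=0\}.\]
We write \(\indec\cT\) for the set of arcs of \((\disc,\Mbar_n)\) belonging to a subcategory \(\cT\).
\end{defn}

The remaining step is formal, and is the same as in the uncompleted case \cite{HJ,GHJ}.

\begin{cor}[{cf.~\cite[Cor.~3.26]{CKP}}]
\label{c:wct}
Sending \(\cT\) to \(\indec\cT\) gives a bijection from the weak cluster-tilting subcategories of \((\Cbar_n,\EE)\) to the triangulations of \((\disc,\Mbar_n)\).
\end{cor}
\begin{proof}
For a set \(\tri\) of arcs, let \(\add\tri\) consist of the objects isomorphic to finite direct sums of arcs from \(\tri\), and let \(\nc\tri\) be the set of arcs crossing no arc of \(\tri\).
By Corollary~\ref{c:indec} we have \(\indec\add\tri=\tri\).
A weak cluster-tilting subcategory \(\cT\) is closed under isomorphisms, finite direct sums and summands, so \(\cT=\add\indec\cT\) by Lemma~\ref{l:standard}.

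It remains to decide when \(\add\tri\) is weak cluster-tilting.
By Lemma~\ref{l:standard} and Theorem~\ref{t:cross},
\[\{X:\EE(X,\add\tri)=0\}=\add\nc\tri=\{X:\EE(\add\tri,X)=0\},\]
so this happens exactly when \(\tri=\nc\tri\).
The inclusion \(\tri\subseteq\nc\tri\) says that the arcs of \(\tri\) are pairwise non-crossing.
Since no arc crosses itself, the opposite inclusion then says that \(\tri\) is maximal.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{rem}
Two of our ingredients already occur in the proof of \cite[Thm.~3.23]{CKP}.
Its first case factors an extension over an arc with odd endpoints, and its second case lifts a factorisation as in Lemma~\ref{l:lift}.
The isomorphisms of Lemma~\ref{l:standard} are due to Paquette and Yıldırım \cite[Prop.~3.10]{PY}.
The simplification comes from choosing the lifts before computing anything, and from using a second arc of \(\cD^\perp\) to prove non-vanishing.
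\end{rem}

\section{Calabi--Yau duality}
\label{s:cy}

Theorem~\ref{t:cross} shows that \(\EE(X,Y)\) and \(\EE(Y,X)\) have the same dimension, as in \cite[Cor.~3.24]{CKP}.
To make this symmetry functorial, recall that the \(2\)-Calabi--Yau property of \(\cC_{2n}\) provides perfect pairings
\[\langle-,-\rangle\colon\Hom_{\cC_{2n}}(X,\Sigma Y)\times\Hom_{\cC_{2n}}(Y,\Sigma X)\to\KK,\]
natural in \(X\) and \(Y\).
By naturality, \(\langle f,g\rangle=t_X(\Sigma g\circ f)\) for a linear form \(t_X\) on \(\Hom_{\cC_{2n}}(X,\Sigma^2X)\).

\begin{thm}
\label{t:cy}
The rule \((\loc f,\loc g)\mapsto\langle f,g\rangle\), for \(f,g\in(\cD^\perp)\), defines a perfect pairing \(\EE(X,Y)\times\EE(Y,X)\to\KK\), natural in \(X,Y\in\Cbar_n\).
\end{thm}
\begin{proof}
By Lemma~\ref{l:lift}, the pairing is well-defined provided that \(\Sigma g\circ f=0\) whenever \(f,g\in(\cD^\perp)\) and one of \(\loc f\) and \(\loc g\) is zero.
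Write \(f=f_2f_1\) and \(\Sigma g=g_2g_1\), with both intermediate objects in \(\cD^\perp\).
If \(\loc f=0\), then \(g_1f\) is annihilated by \(\loc\) and has its target in \(\cD^\perp\).
If \(\loc g=0\), then \(\Sigma g\circ f_2\) is annihilated by \(\loc\) and has its source in \(\cD^\perp\).
In each case the morphism in question is zero by Proposition~\ref{p:verdier}\ref{v:perp}, and so \(\Sigma g\circ f=0\).

We thus have linear maps \(\eta_{X,Y}\colon\EE(Y,X)\to\Kdual\EE(X,Y)\).
Since \((\cD^\perp)\) is an ideal and \(\langle-,-\rangle\) is natural, they are natural in each variable with respect to morphisms of the form \(\loc u\).
They are then also natural with respect to the inverses of such morphisms, when these exist, and so with respect to all morphisms of \(\Cbar_n\) by Proposition~\ref{p:verdier}\ref{v:frac}.

When \(X\) and \(Y\) are standard arcs, Theorem~\ref{t:cross} identifies our pairing with the perfect pairing of \(\cC_{2n}\), so \(\eta_{X,Y}\) is an isomorphism.
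By additivity and Lemma~\ref{l:standard}, it is an isomorphism for all \(X\) and \(Y\).
\end{proof}

\end{document}
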